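# Constant-Factor Auctions for Value Maximizers with General Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A value maximizer seeks as much value as her budget and her return-on-spend (RoS) constraint allow. Lu, Xu and Zhang asked how much of the first-best revenue a prior-free truthful auction can collect when valuations, budgets and RoS targets are all private. They obtained a constant fraction for unit-demand agents and left additive, submodular and subadditive agents open. We show that, once lotteries are allowed, the valuations need not be restricted at all. If RoS is measured in expectation over the lottery, a truthful auction collects $1/342$ of the first-best revenue for *arbitrary* valuations, including those with complements. Without budgets, the same ratio holds with RoS enforced on every realized outcome. With private budgets and both constraints enforced on every outcome, we obtain a much smaller constant for all subadditive valuations. The last two auctions are truthful in expectation.

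**Keywords:** Auction Design · Value Maximizers · Combinatorial Auctions

## 1 Introduction

An auctioneer with $m$ items and $n$ agents must settle who receives what and who pays how much. When utility is value minus payment, the VCG mechanism solves the incentive problem for all valuations at once. Many bidders, automated ones in particular, behave differently. This paper looks for a mechanism of comparable generality for them.

**Value maximizers.** Agent $i$ has a valuation $v_i$, a budget $B_i>0$ and a target ratio $\tau_i>0$. If she obtains value $v_i$ and pays $p_i$, her utility is
$$
\begin{cases} v_i & \text{if } p_i\le B_i \text{ and } \tau_ip_i\le v_i,\\ -\infty&\text{otherwise.}\end{cases}\tag{1}
$$
In the *fully private* setting, the auctioneer knows none of the three parameters.

**Revenue maximization and benchmarks.** An auctioneer who knew everything would collect the *first-best* revenue, the maximum of $\sum_i\min\{B_i,v_i/\tau_i\}$ over all allocations. Lu, Xu and Zhang [16] approximated it within a constant for a single item and for unit-demand agents. For additive agents they needed divisible items and a large market. They asked for a constant without that assumption, and proposed submodular and subadditive valuations for future work.

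### 1.1 Our Results

**Problem formulation.** Dividing $v_i$ by $\tau_i$ does not change an agent's preferences. Our mechanisms use only this quotient and the budget, so we set $\tau_i=1$.

The auctioneer chooses a point $x$ of a compact convex set $X$, and each $v_i:X\to\mathbb R_{\ge0}$ is continuous and concave. The auctioneer can also *cut* the share of each agent $i$ by a factor $f_i\in[0,1]$, leaving her the value $f_iv_i(x)$. There are two main examples.

- *Indivisible items with arbitrary valuations.* Here $X$ is the set of lotteries over allocations and $v_i(x)$ is an expected value. A cut withholds the agent's bundle with probability $1-f_i$.
- *Divisible items with concave valuations that are homogeneous of degree one*, such as additive or Leontief valuations. A cut scales the agent's bundle.

Let $\mathrm{OPT}^*=\max_{x\in X}\sum_i\min\{B_i,v_i(x)\}$. For indivisible items, let $\mathrm{OPT}\le\mathrm{OPT}^*$ be the maximum over deterministic allocations.

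Budgets must hold with probability one. The RoS constraint has two readings.

- *Average RoS* compares the expected payment with the expected value of the lottery, as in [15], where probabilities and fractions are interchangeable. Our mechanism first announces some random coins and then outputs a lottery. Its constraints and its truthfulness hold for each outcome of the announced coins.
- *Ex post RoS* applies (1) to every realized bundle and payment. A mechanism is *truthful in expectation* if the true report maximizes the expectation of (1), whatever the others report.

A mechanism is *feasible* if it respects the supply and the constraints of truthful agents.

| Valuations | Budgets | RoS | Ratio |
|---|---|---|---|
| Arbitrary | Private | Average | $1/342$ (Theorem 1) |
| Arbitrary | None | Ex post | $1/342$ (Theorem 2) |
| Subadditive | Private | Ex post | $10^{-11}$ (Theorem 3) |

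*Table 1. Results for indivisible items. Valuations and targets are always private, and there is no prior or large market assumption.*

Theorem 3 uses exactly the utility function of [16]. It answers their question for additive, submodular and subadditive agents under truthfulness in expectation. This notion is weaker than the universal truthfulness considered in [16], which requires truthfulness for every outcome of all coins. We make no claim about running time and have not optimized the constants.

### 1.2 Related Works

The model comes from Balseiro et al. [1], who study Bayesian mechanisms with private targets. Besides [16], the closest work is that of Liu, Shen and Wang [15]. They obtain half of the first-best revenue for divisible items and additive agents, but need *public* valuations. For general valuations, Fadaei and Bichler [6] show that deterministic truthful mechanisms cannot beat $1/n$, and their randomized mechanism loses a factor of order $\sqrt m$. With known priors, constant fractions of the (liquid) welfare are attainable for XOS [5] and subadditive [14] value maximizers.

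A second line of work replaces money by waste. Cutting shares is the idea of the partial allocation mechanism of Cole, Gkatzelis and Goel [4], which uses logarithmic objectives with public weights. When the objective is total utility, burning loses a logarithmic factor [12]. We avoid this loss because the RoS constraint stops an agent from overstating the value of what she wins, as in mechanisms with verification [10]. Deterring overstated budgets by a deposit or by a random payment is known from [3] and [2].

Finally, OPT is the optimal liquid welfare. For budgeted quasi-linear XOS agents, Fotakis, Lotidis and Podimata [11] approximate it within $O(\log m)$. They obtain a constant when half of the agents already achieve almost the optimum. Our Lemma 6 is in the spirit of the latter result.

### 1.3 Paper Organization

Section 2 introduces a family of truthful auctions. Section 3 picks one of them at random and proves Theorems 1 and 2. Section 4, which can be read independently, proves Theorem 3.

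## 2 Warm-up: Score Auctions

In this section and the next, $\log$ has base 4. A *score* is a continuous, strictly increasing function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$ that is convex as a function of $\log t$. Its *slope* $\sigma(t)$ is its right derivative with respect to $\log t$, with $\sigma(0)=0$. The slope is nondecreasing.

For a budget $B$, define the truncated score
$$
\Psi(t)=\begin{cases}\psi(t)& t\le B,\\ \psi(B)+\sigma(B)\log(t/B)& t>B.\end{cases}
$$
It is again a score, with slope $\sigma(\min\{t,B\})$. Hence, for $u>0$ and $0<f\le1$,
$$
\Psi(u)-\Psi(fu)=\int_{\log f}^0\sigma(\min\{4^ru,B\})\,dr.\tag{2}
$$

> **Algorithm 1: Score Auction**
>
> *Input:* fixed scores $\psi_i$ and reports $(v_i,B_i)$.
> 1. Choose $x^*\in X$ maximizing $\sum_i\Psi_i(v_i(x))$, and let $u_i=v_i(x^*)$.
> 2. Define the externality $e_i(x)=\max_{y\in X}\sum_{h\ne i}\Psi_h(v_h(y))-\sum_{h\ne i}\Psi_h(v_h(x))$.
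> 3. Let $s_i=\Psi_i(u_i)-e_i(x^*)$ and $U_i=\Psi_i^{-1}(s_i)$. Cut agent $i$'s share by $f_i=U_i/u_i$, or by $f_i=0$ if $u_i=0$.
> 4. Let $P_i=\min\{B_i,U_i\}$. Charge $B_i$ with probability $P_i/B_i$, and nothing otherwise.

The payment lottery serves only to deter overstated budgets. If budgets are public, absent ($B_i=\infty$), or secured by a deposit, we simply charge $P_i$.

**Lemma 1.** *For any scores, Algorithm 1 is feasible and truthful under average RoS.*

*Proof.* The function $e_i$ does not depend on agent $i$'s report and has minimum zero. By the choice of $x^*$,
$$
s_i=\max_{x\in X}\big(\Psi_i(v_i(x))-e_i(x)\big).\tag{3}
$$
Thus $0\le s_i\le\Psi_i(u_i)$ and $f_i\in[0,1]$. A truthful agent obtains value $U_i$, pays $P_i\le U_i$ in expectation, and never pays more than $B_i$. This proves feasibility.

Suppose she reports $(v',B')$, with truncated score $\Psi'$, and obtains the point $x'$ with cut $f$. Put $u'=v'(x')$ and $u=v_i(x')$. We may assume that $fu>0$ and that her true constraints hold. Her expected payment $\min\{fu',B'\}$ is then positive, so
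$$
B'\le B_i\qquad\text{and}\qquad\min\{fu',B'\}\le fu .
$$
The second inequality gives $u'\le u$ or $B'\le fu$. In both cases, $\min\{tu',B'\}\le\min\{tu,B_i\}$ for all $t\in[f,1]$. By (2),
$$
e_i(x')=\Psi'(u')-\Psi'(fu')\le\Psi_i(u)-\Psi_i(fu).
$$
Together with (3), this yields $\Psi_i(fu)\le s_i$, that is, $fu\le U_i$. ∎

## 3 Multiple Items Auction for General Agents

The obvious score $\psi(t)=t$ fails. Without budgets it leaves each agent her VCG utility, so two identical agents competing for one item receive nothing.

A score that is almost flat below an agent's value would turn even a tiny margin $s_i$ into a large $U_i$. But no score can have this property at every scale while tracking the value, and we know neither the relevant scale nor how close the competition is.

We therefore place flat stretches of random length at all scales, and give a small premium for following a long one. In a close race the premium decides the winner. Closer races thus select winners with longer flat stretches, and these compensate for the smaller margins.

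> **Algorithm 2: Random Score Auction**
> 1. Independently for each agent, declare each level $k\in\mathbb Z$ *active* independently with probability $1/2$. The *gap* $D_k\ge1$ of an active level is its distance to the next active level below it.
> 2. Announce her score, given by $\psi(0)=0$ and
> $$\psi(t)=\max_{k\text{ active}}\ell_k(t),\qquad \ell_k(t)=4^k\big(\log t-k-2^{-D_k}\big).$$
> 3. Run Algorithm 1.

We discard the null event that some agent lacks arbitrarily low active levels.

**Theorem 1.** *Algorithm 2 is feasible and truthful under average RoS, and its expected revenue is at least $\mathrm{OPT}^*/342$.*

### 3.1 Random Scores

**Lemma 2.** *The function $\psi$ is a score and has the following properties.*

*(a) For every $t>0$, some active $k$ satisfies $\psi(t)=\ell_k(t)$ and $\sigma(t)=4^k$.*

*(b) If $k$ is active with gap $D$, then at $z=4^{k+2^{1-D}}$ we have $\psi(z)=\ell_k(z)=4^k2^{-D}$ and $\sigma(z)=4^k$.*

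*(c) $\mathbb E[\sigma(t)]\ge t/16$ for every $t\ge0$.*

*Proof.* Fix a compact interval in $(0,\infty)$. On it, the lines $\ell_k$ are negative for large $k$. As $k\to-\infty$, they become positive and tend uniformly to zero. So $\psi$ is positive and is locally the maximum of finitely many increasing linear functions of $\log t$. Also $\psi(t)\le t$, so $\psi$ is continuous at zero. Hence $\psi$ is a score and (a) holds.

For (b), all higher lines are negative at $z$, because $z\le4^{k+1}$. A lower active level $k-d$ has $d\ge D$, and
$$
\ell_{k-d}(z)<4^{k-d}(d+1)\le4^k2^{-d}\le\ell_k(z).
$$
Thus $\ell_k$ is the unique maximal line at $z$.

For (c), let $4^j\le t<4^{j+1}$ and apply (b). If $t<2\cdot4^j$, then $\sigma(t)\ge4^{j-1}$ whenever $j-1$ is active, which has probability $1/2$. Otherwise, $\sigma(t)\ge4^j$ whenever $j$ is active with gap at least 2, which has probability $1/4$. In both cases $\mathbb E[\sigma(t)]\ge t/16$. ∎

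### 3.2 Approximation Ratio

Let $a_i=\sigma_i(\min\{u_i,B_i\})$ be the slope of $\Psi_i$ at the chosen point. We first compare the slopes with the benchmark, and then compare the payments with the slopes.

**Lemma 3.** $\mathbb E\big[\sum_ia_i\big]\ge\mathrm{OPT}^*/128$.

*Proof.* Let $x^\circ$ attain $\mathrm{OPT}^*$, and put $o_i=\min\{B_i,v_i(x^\circ)\}$. By concavity, the midpoint $y$ of $x^*$ and $x^\circ$ satisfies $v_i(y)\ge\max\{u_i,o_i\}/2$. We claim that
$$
\Psi_i(v_i(y))-\Psi_i(u_i)\ge\tfrac12\sigma_i(o_i/4)-a_i.
$$
Recall that $\log 2=1/2$. If $u_i<o_i/4$, the left side is at least $\Psi_i(o_i/2)-\Psi_i(o_i/4)\ge\frac12\sigma_i(o_i/4)$. Otherwise $a_i\ge\sigma_i(o_i/4)$, and the left side is at least $\Psi_i(u_i/2)-\Psi_i(u_i)\ge-a_i/2$. This proves the claim.

Since $x^*$ is optimal, the left sides sum to at most zero. So $\sum_ia_i\ge\frac12\sum_i\sigma_i(o_i/4)$, and Lemma 2(c) finishes the proof. ∎

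**Lemma 4.** *For every agent $i$, $\mathbb E[P_i]\ge\frac38\mathbb E[a_i]$.*

*Proof.* Condition on the scores of the other agents, which fixes $e_i$. For each $k\in\mathbb Z$, let
$$
c_k=\sup_{x:\,v_i(x)>0}\Big(4^k\big(\log v_i(x)-k\big)-e_i(x)\Big).
$$
Let $d_k$ be the least integer $d\ge1$ with
$$
c_k\ge4^k2^{-d}\qquad\text{and}\qquad B_i\ge4^{k+2^{-d}},\tag{4}
$$
or $d_k=\infty$ if there is none. These numbers do not depend on agent $i$'s coins.

*Claim 1: if $a_i=4^k$, then $k$ is active and $D_k\ge d_k$.* By Lemma 2(a), $k$ is active and $\ell_k(\min\{u_i,B_i\})>0$. This gives the second inequality of (4) for $d=D_k$. Moreover $\Psi_i(u_i)=\ell_k(u_i)$, because truncation continues along the line in use at $B_i$. Hence $0\le s_i\le c_k-4^k2^{-D_k}$, which is the first inequality.

*Claim 2: if $k$ is active and $D_k\ge d_k+1$, then $P_i\ge4^k$.* Write $D=D_k$ and $z=4^{k+2^{1-D}}$. Condition (4) holds for $d=D-1$, so $z\le B_i$. By Lemma 2(b), $\Psi_i$ and $\ell_k$ have the same value and slope at $z$. Convexity then gives $\Psi_i\ge\ell_k$ everywhere. By (3) and (4),
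$$
s_i\ge c_k-4^k2^{-D}\ge4^k2^{-D}=\Psi_i(z).
$$
So $U_i\ge z$, and $P_i\ge z\ge4^k$.

The probability that $k$ is active with $D_k\ge d$ equals $2^{-d}$. Therefore
$$
\mathbb E[a_i]\le\sum_k4^k2^{-d_k}=2\,\mathbb E\Big[\sum_k4^k\,\mathbf 1\{k\text{ active},\,D_k\ge d_k+1\}\Big]\le\frac83\,\mathbb E[P_i].
$$
The first step is Claim 1. The last step uses Claim 2 and the fact that distinct powers of 4 not exceeding $P_i$ sum to at most $4P_i/3$. ∎

*Proof of Theorem 1.* Lemma 1 gives feasibility and truthfulness. By Lemmas 3 and 4, the expected revenue is at least $\frac3{1024}\mathrm{OPT}^*\ge\mathrm{OPT}^*/342$. ∎

*Remark.* Consider divisible items with concave homogeneous valuations, and budgets that cannot be overstated. Then no lottery remains after the scores are announced, so Algorithm 2 is universally truthful for the utility (1).

### 3.3 Agents without Budgets

**Theorem 2.** *For indivisible items and agents with arbitrary valuations and no budgets, there is a mechanism that is feasible under ex post RoS, is truthful in expectation, and has expected revenue at least $\mathrm{OPT}/342$.*

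*Proof.* Allocate as in Algorithm 2 with all $B_i=\infty$, and charge each agent her reported value for the bundle she actually receives. This is feasible ex post. Given the scores, her expected payment is $f_iu_i=P_i$, so the revenue is unchanged.

A misreport that violates RoS with positive probability has expected utility $-\infty$. Any other misreport satisfies average RoS for almost every choice of scores. By Lemma 1, it does not increase her expected value. ∎

## 4 Multiple Items Auction for Subadditive Agents

We now combine private budgets with ex post RoS. Algorithm 1 no longer suffices, because it may charge an agent whose lottery yields nothing. Charging only for realized bundles does not help, since such payments cannot detect an exaggeration of values above the budget. We will instead give each agent a fixed logarithmic score whose weight is learned from a sample.

Let $N$ be the set of agents and $M$ the set of indivisible items. Each $v_i$ is monotone, with $v_i(\emptyset)=0$ and $v_i(S\cup S')\le v_i(S)+v_i(S')$. The function $w_i=\min\{B_i,v_i\}$ has the same properties.

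**Theorem 3.** *For subadditive agents in the fully private setting, there is a mechanism that is feasible under ex post RoS, is truthful in expectation, and has expected revenue at least $10^{-11}\,\mathrm{OPT}$.*

The mechanism runs one of Algorithms 3, 4 and 5, each with probability $1/3$. An agent who receives $S$ always pays her reported $w_i(S)$, so feasibility is immediate. Call a report *safe* if it violates her true constraints with probability zero. For truthfulness, it suffices to show that no safe report increases her expected value in any of the three algorithms.

We write $\mathrm{Rev}_3$ and $\mathrm{Rev}_4$ for the expected revenues of Algorithms 3 and 4, and fix $L=1000$ and $K=L^2$. For a vector $q$ and a set $S$, let $q(S)=\sum_{j\in S}q_j$.

### 4.1 Random Samples and Dual Prices

Let $\mathrm{opt}(T)$ be the first-best revenue from the agents in $T$. Let $N_p$ contain each agent independently with probability $p$, and put
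$$
W(p)=\mathbb E[\mathrm{opt}(N_p)],\qquad\Delta_i(T)=\mathrm{opt}(T\cup\{i\})-\mathrm{opt}(T\setminus\{i\}).
$$
Then $W(p)\ge p\,\mathrm{OPT}$. Differentiating the polynomial $W$ gives $W'(p)=\sum_i\mathbb E[\Delta_i(N_p)]$.

A *fractional allocation* is a nonnegative vector $(x_{iS})$ with $\sum_Sx_{iS}\le1$ for each agent $i$ and $\sum_{i,\,S\ni j}x_{iS}\le1$ for each item $j$. Its value is $w(x)=\sum_{i,S}x_{iS}w_i(S)$. The next lemma is a sampled form of Feige's bound [7]. We prove it with the equilibrium argument of Feldman, Fu, Gravin and Lucier [8].

**Lemma 5.** *Let $0<p\le1$. If a fractional allocation has $\sum_Sx_{iS}\le p$ for all $i$, then $w(x)\le2W(p)$. In particular, every fractional allocation has value at most $2\,\mathrm{OPT}$.*

*Proof.* Consider an auxiliary game. Each agent is present independently with probability $p$. Without seeing who else is present, she bids on each item from the grid $\{0,\varepsilon,\dots,H\}$, where $H>\max_iw_i(M)$. Each item goes to its highest bidder, with ties broken in favor of the lowest index. Her payoff is $w_i$ of the items she wins minus her winning bids.

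Fix a mixed Nash equilibrium. Nobody bids $H$: the lowest-indexed agent who ever did so on an item would win it, and would gain by bidding zero there.

Let $\pi^i$ be the random vector of highest bids of the agents other than $i$. Agent $i$ could draw $S$ with probability $x_{iS}/p$ (and $\emptyset$ otherwise), draw an independent copy $\tilde\pi$ of $\pi^i$, and bid $\tilde\pi_j+\varepsilon$ on each $j\in S$. She then wins at least $\{j\in S:\tilde\pi_j\ge\pi^i_j\}$. By symmetry and subadditivity, this set has expected value at least $w_i(S)/2$. So her equilibrium payoff when present is at least
$$
\sum_S\frac{x_{iS}}p\Big(\frac{w_i(S)}2-\mathbb E[\pi^i(S)]\Big)-m\varepsilon .
$$
Multiply by $p$ and sum over $i$. Each item has load at most one in $x$, so the price terms total at most the expected sum of winning bids. The expected welfare is therefore at least $w(x)/2-nm\varepsilon$. It is also at most $W(p)$. Let $\varepsilon\to0$. ∎

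For a set $T$ of agents, consider the linear program that maximizes $w(x)$ over their fractional allocations. Its dual minimizes $q(M)+\alpha(T)$ over $q,\alpha\ge0$, subject to $q(S)+\alpha_i\ge w_i(S)$. Fix optimal solutions $x$ and $(q,\alpha)$. For any $J\subseteq M$, complementary slackness and subadditivity give
$$
w_i(S\cap J)\ge w_i(S)-w_i(S\setminus J)\ge q(S\cap J)\ \text{ if }x_{iS}>0,\qquad\sum_{i,S}x_{iS}\,q(S\cap J)=q(J).\tag{5}
$$

### 4.2 Posted Prices and Matching

The first algorithm posts half-prices, as in [9]. It earns well whenever a sparse sample is already valuable.

> **Algorithm 3: Posted Prices**
> 1. Assign the agents independently and uniformly to groups $T_1,\dots,T_L$. Compute optimal dual prices $q^1$ for $T_1$.
> 2. The agents outside $T_1$ arrive in a fixed order. Each receives her most valuable bundle $S$ of unsold items subject to $w_i(S)\ge q^1(S)/2$.

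**Lemma 6.** *Algorithm 3 is truthful, and $W(1/K)\le4\,\mathrm{Rev}_3+4\,\mathrm{OPT}/L$.*

*Proof.* An agent's report affects neither the prices nor the items left for her. A safe report can win only a bundle that she can truly afford, and the true report wins the best such bundle.

Let $x^g,q^g,\alpha^g$ be optimal solutions for group $T_g$, chosen by the same rule for all groups. Let $I_g$ be the set of items on which $q^g$ strictly exceeds the prices of all other groups. Restrict each $x^g$ to $I_g$ and combine the results. By (5), this fractional allocation has value at least $\sum_gq^g(I_g)$. Lemma 5 and symmetry give $\mathbb E[q^1(I_1)]\le2\,\mathrm{OPT}/L$.

Let $J$ be the set of items unsold at the end. The revenue is at least $q^1(M\setminus J)/2$. Split $J\setminus I_1$ into sets $J_2,\dots,J_L$ with $q^g\ge q^1$ on $J_g$. For every $S\subseteq J$, an agent $i\notin T_1$ pays at least $w_i(S)-q^1(S)/2$, since either this quantity is negative or $S$ was one of her options. By (5), group $g\ge2$ thus pays at least
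$$
\sum_{i,S}x^g_{iS}\Big(w_i(S\cap J_g)-\tfrac12q^1(S\cap J_g)\Big)\ge\tfrac12q^g(J_g)\ge\tfrac12q^1(J_g).
$$
Adding the two revenue bounds gives $4\,\mathrm{Rev}_3\ge\mathbb E[q^1(M\setminus I_1)]$. Hence $\mathbb E[q^1(M)]\le4\,\mathrm{Rev}_3+2\,\mathrm{OPT}/L$.

Finally, keep each member of $T_1$ with probability $1/L$. The resulting set $T$ is distributed as $N_{1/K}$, and weak duality gives $\mathrm{opt}(T)\le q^1(M)+\alpha^1(T)$. Since $\alpha^1(T_1)\le2\,\mathrm{OPT}$, we have $\mathbb E[\alpha^1(T)]\le2\,\mathrm{OPT}/L$. ∎

The second algorithm is the greedy matching of [16], with ties between agents broken by index.

> **Algorithm 4: Greedy Matching**
> 1. Order the pairs $(i,j)$ by decreasing $w_i(\{j\})$, then by agent index, then by decreasing $v_i(\{j\})$, then by item index.
> 2. Scan the pairs, matching $i$ with $j$ if both are free.

**Lemma 7.** *Algorithm 4 is truthful, and every matching has total weight $\sum w_i(\{j\})\le2\,\mathrm{Rev}_4$.*

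*Proof.* Until agent $i$ is matched, the run agrees with the run without her. Call $j$ reachable if $(i,j)$ precedes the pair, if any, that takes $j$ in that run. The true report wins her most valuable reachable item. If a safe report wins $j$, its weight for $j$ is at most the true one, so $j$ is also reachable under the true report. The second statement is the usual guarantee of greedy matching. ∎

### 4.3 Selling by Credits

Call item $j$ *heavy* for agent $i$ if $v_i(\{j\})>B_i$. For $y\in[0,1]^M$, let $V_i(y)$ be the expected value under $v_i$ of a set that contains each $j$ independently with probability $y_j$. This function is monotone. Coloring that set uniformly with $k$ colors and using subadditivity shows that
$$
V_i(y/k)\ge V_i(y)/k\qquad\text{for every integer }k\ge1.\tag{6}
$$

> **Algorithm 5: Credit Auction**
> 1. Draw $p$ uniformly from $[0,1]$ and draw $T\sim N_p$. The *credit* $b_i$ of an agent $i\notin T$ is $\Delta_i(T)$ rounded down to an integer power of 2, or zero if $\Delta_i(T)=0$.
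> 2. With probability $1/2$, hold the following sale and stop. Let $c(S)$ be the decrease in $\mathrm{opt}(T)$ when the items in $S$ are removed. Pick $i\in N$ uniformly, and pick $k\in\mathbb Z$ with probability proportional to $1/(1+k^2)$. If $i\notin T$, give her the most valuable $S$ with $w_i(S)\ge c(S)+2^k$, if one exists.
> 3. Independently draw $Z\sim N_{1/2}$. Scan $Z$ by decreasing budget, with ties broken by index. Each agent $h$ marks her first unmarked heavy item $j$, if any, and sets $z_j=B_h$. Unmarked items have $z_j=0$.
> 4. Let $A_i=\{j:z_j<b_i\}$ and $R=\{i\notin T\cup Z:v_i(A_i)>0\}$. Draw $\lambda$ uniformly from $[1/2,1]$, and put each member of $R$ into $Q$ independently with probability $\lambda$.
> 5. Choose $y\ge0$ maximizing $\sum_{i\in Q}b_i\ln V_i(y_i)$, subject to $\sum_iy_{ij}\le1$ and $y_{ij}=0$ for $j\notin A_i$. Call the maximum $\Phi(Q)$, and put $e_i=\Phi(Q\setminus\{i\})-\sum_{h\in Q\setminus\{i\}}b_h\ln V_h(y_h)\ge0$.
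> 6. Independently for each item $j$, draw one owner or none, choosing $i$ with probability $y_{ij}$. Agent $i$ keeps her whole bundle with probability $\exp(-e_i/b_i)$, and otherwise receives nothing.

Steps 5 and 6 follow the partial allocation rule of [4]. The guarantee of [4] does not apply here, because $V_i$ need not be concave. The random rate $\lambda$ makes up for this.

**Lemma 8.** *Algorithm 5 is truthful in expectation.*

*Proof.* Fix $T$, which has positive probability, and an agent $i\notin T$. We have $\Delta_i(T)=\max_S(w_i(S)-c(S))$. A report with credit $b'>b_i$ has $b'>\Delta_i(T)$. With positive probability, Step 2 then sells her a bundle $S$ for at least $c(S)+b'>w_i(S)$. Thus every safe report has $b'\le b_i$, and so its set of allowed items is contained in $A_i$. Step 2 itself offers a menu that does not depend on her report, so she gains nothing there.

Now fix $Z\not\ni i$ and the coins of Step 4. The other participants, their credits and their allowed items do not depend on her report. We may assume that she participates under both reports, since otherwise the misreport gives her value zero. Regard $e_i$ as a function of $y$. The true report gives her expected value
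$$
\max_y\,V_i(y_i)\exp(-e_i(y)/b_i).
$$
A safe report leads to some $y'$ that is feasible in this maximum. It gives her $V_i(y_i')\exp(-e_i(y')/b')$, which is no larger because $e_i(y')\ge0$ and $b'\le b_i$. ∎

Let $\beta=\mathbb E\big[\sum_{i\notin T}b_i\big]$. Integration by parts gives
$$
\beta\ge\frac12\int_0^1(1-p)W'(p)\,dp=\frac12\int_0^1W(p)\,dp\ge\frac{\mathrm{OPT}}4.\tag{7}
$$

For the analysis only, let $T^1=T$ and, given $p$, draw independent copies $T^2,\dots,T^K$ of $N_p$. Let $O^r$ be an optimal allocation for $T^r$, with $O^r_i=\emptyset$ for $i\notin T^r$. An agent $i\notin T$ is *certified* if $w_i(O_i^r)\ge b_i$ for some $r\ge2$. The first such bundle is her *certificate* $C_i$. Each item lies in at most $K-1$ certificates.

Let $G$ be the set of certified agents $i\notin T\cup Z$ such that $b_i>0$, $C_i\subseteq A_i$, and no item of $A_i$ is heavy for $i$. Note that $G\subseteq R$.

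**Lemma 9.** $\mathbb E[b(G)]\ge\beta/2-14\,W(1/K)-2K\,\mathrm{Rev}_4$.

*Proof.* We first bound the credit of uncertified agents. Fix $p$, and put $\xi_i^r=\Delta_i(T^r)\mathbf 1\{i\in T^r\}$, so that $\xi_i^r\le w_i(O_i^r)$. An uncertified agent has $\Delta_i(T)>\max_{r\ge2}\xi_i^r$. Neither side of this inequality depends on whether $i\in T$. So the expected uncertified credit is at most
$$
\frac{1-p}p\sum_i\mathbb E\big[\xi_i^1\mathbf 1_{E_i}\big],\qquad E_i=\Big\{\xi_i^1>\max_{r\ge2}\xi_i^r\Big\}.
$$
By symmetry, $\Pr[E_i]\le1/K$. Lemma 5, applied to $x_{iS}=\Pr[E_i\text{ and }O_i^1=S]$, bounds the sum by $2W(1/K)$. For $p\le1/K$ we use the trivial bound $W'(p)$ on the total credit instead. Averaged over $p$, the uncertified credit is at most
$$
W(1/K)\Big(1+2\int_{1/K}^1\frac{1-p}p\,dp\Big)\le2\ln K\cdot W(1/K)\le28\,W(1/K).
$$
Since $Z$ is independent, the certified agents outside $T\cup Z$ have expected credit at least $\beta/2-14W(1/K)$.

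An agent with $C_i\not\subseteq A_i$ has $b_i\le z(C_i)$. Such agents have total credit at most $(K-1)z(M)$.

For heavy items we use a deferred-coin argument, as in [13]. Scan all of $N$ in the order of Step 3, revealing each agent's membership in $Z$ at her turn. Call her *exposed* if she has an unmarked heavy item at that moment. This is determined before her own coin is revealed. So the exposed agents outside $Z$ have the same expected total budget as those inside, namely $\mathbb E[z(M)]$. As $b_i\le B_i$, this also bounds their expected credit. If $i$ is not exposed, each of her heavy items has $z_j\ge B_i\ge b_i$ and lies outside $A_i$.

The last two losses total at most $K\,\mathbb E[z(M)]$. The marks form a matching of weight $z(M)$, so $z(M)\le2\,\mathrm{Rev}_4$ by Lemma 7. ∎

**Lemma 10.** *Fix $T$ and $Z$, and write $\ln^+=\max\{\ln,0\}$.*

*(a) For every $Q$ and every $y'$ feasible in Step 5, $\sum_{i\in Q}b_i\ln^+\frac{V_i(y_i')}{V_i(y_i)}\le b(Q)\ln2$.*

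*(b) $\mathbb E\big[\sum_{i\in Q}e_i\big]\le2\,b(R)\ln2$.*

*Proof.* By (6), the midpoint of $y$ and $y'$ gives agent $i$ at least $\max\{V_i(y_i),V_i(y_i')\}/2$. Comparing it with the optimum $y$ proves (a).

For (b), let $\varphi(\lambda)=\mathbb E[\Phi(Q)\mid\lambda]$. By the definition of $e_i$,
$$
\sum_{i\in Q}e_i=\Phi(Q)-\sum_{i\in Q}\big(\Phi(Q)-\Phi(Q\setminus\{i\})\big).
$$
Given $\lambda$, this has expectation $\varphi-\lambda\varphi'=-\lambda^2(\varphi/\lambda)'$. The expectation is nonnegative, so it is at most $-(\varphi/\lambda)'$. Averaging over $\lambda$ gives
$$
\mathbb E\Big[\sum_{i\in Q}e_i\Big]\le2\big(2\varphi(1/2)-\varphi(1)\big).
$$
Halving and combining the optima for $Q$ and $R\setminus Q$ shows, by (6), that $\Phi(R)\ge\Phi(Q)+\Phi(R\setminus Q)-b(R)\ln2$. Taking expectations at $\lambda=1/2$ gives $2\varphi(1/2)-\varphi(1)\le b(R)\ln2$. ∎

The last lemma converts expected value into ex post payments.

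**Lemma 11.** *Let $Y$ be a random set that includes items independently and never contains an item heavy for $i$. Then $\mathbb E[w_i(Y)]\ge\frac13\min\{B_i,\mathbb E[v_i(Y)]\}$.*

*Proof.* Let $\rho=\Pr[v_i(Y)\ge B_i]$. The claim is clear if $\rho\ge1/3$. Otherwise, reveal the items in order, and stop when the revealed part $Y_1$ of $Y$ reaches value $B_i$ or all items are revealed. Since no item is heavy, $v_i(Y_1)\le2w_i(Y)$. The rest of $Y$ is empty unless the value $B_i$ was reached. By independence and monotonicity, its conditional expected value is at most $\mathbb E[v_i(Y)]$. Hence $\mathbb E[v_i(Y)]\le2\,\mathbb E[w_i(Y)]+\rho\,\mathbb E[v_i(Y)]$, and $\rho<1/3$ gives the claim. ∎

### 4.4 Final Mechanism

*Proof of Theorem 3.* Truthfulness follows from Lemmas 6, 7 and 8. If $\mathrm{Rev}_3$ or $\mathrm{Rev}_4$ is at least $10^{-10}\,\mathrm{OPT}$, we are done. Otherwise, Lemma 6 and (7) give
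$$
14W(1/K)+2K\,\mathrm{Rev}_4\le\mathrm{OPT}/16\le\beta/4 .
$$
By Lemma 9, $\mathbb E[b(G)]\ge\beta/4$. Each member of $R$ joins $Q$ with probability $3/4$, so $\mathbb E[b(G\cap Q)]\ge3\beta/16$.

For $i\in G\cap Q$, put
$$
\delta_i=\frac{e_i}{b_i}+\ln^+\frac{b_i}{K\,V_i(y_i)} .
$$
By Lemma 11 and $b_i\le B_i$, her expected payment in Step 6 is at least $b_i\exp(-\delta_i)/(3K)$.

Let $y'_{ij}=1/K$ for $i\in G\cap Q$ and $j\in C_i$, and let all other entries be zero. This is feasible in Step 5, and (6) gives $V_i(y'_i)\ge b_i/K$ for $i\in G\cap Q$. Since $\mathbb E[b(R)]\le\beta/2$, Lemma 10 yields
$$
\mathbb E\Big[\sum_{i\in G\cap Q}b_i\delta_i\Big]\le\Big(\frac34+2\Big)\frac\beta2\ln2\le\beta .
$$
Now apply the tangent inequality $\exp(-\delta)\ge\exp(-6)(7-\delta)$. The expected revenue of Step 6 is at least
$$
\frac{\exp(-6)}{3K}\Big(\frac{21}{16}-1\Big)\beta\ge6\cdot10^{-11}\,\mathrm{OPT}.
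$$
The mechanism reaches this step with probability $1/6$, which proves the theorem. ∎

*Remark.* Theorem 3 extends to divisible items with monotone valuations satisfying $v_i(x+x')\le v_i(x)+v_i(x')$, at the cost of a factor 2. Split each item into $2n$ equal pieces. Halving an optimal allocation and rounding every share up to whole pieces is feasible and keeps half of the benchmark.

## 5 Conclusion and Open Problems

With lotteries, a constant fraction of the first-best revenue is available from value maximizers whatever their valuations. We needed subadditivity only when private budgets and ex post RoS are imposed together. Whether it is necessary in that case is the main question we leave open.

It would also be interesting to remove the payment lottery from Theorem 1, to decide whether universally truthful auctions can achieve a constant for subadditive agents with indivisible items, and to find the optimal constant in Theorem 2.

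## References

1. S. Balseiro, Y. Deng, J. Mao, V. Mirrokni, S. Zuo. Optimal mechanisms for value maximizers with budget constraints via target clipping. EC 2022.
2. S. Bhattacharya, V. Conitzer, K. Munagala, L. Xia. Incentive compatible budget elicitation in multi-unit auctions. SODA 2010.
3. Y.-K. Che, I. Gale. The optimal mechanism for selling to a budget-constrained buyer. J. Economic Theory, 2000.
4. R. Cole, V. Gkatzelis, G. Goel. Mechanism design for fair division: allocating divisible items without payments. EC 2013.
5. Y. Deng, V. Mirrokni, H. Zhang. Posted pricing and dynamic prior-independent mechanisms with value maximizers. NeurIPS 2022.
6. S. Fadaei, M. Bichler. Truthfulness with value-maximizing bidders: on the limits of approximation in combinatorial markets. European J. Operational Research 260(2), 2017.
7. U. Feige. On maximizing welfare when utility functions are subadditive. SIAM J. Computing, 2009.
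8. M. Feldman, H. Fu, N. Gravin, B. Lucier. Simultaneous auctions are (almost) efficient. STOC 2013.
9. M. Feldman, N. Gravin, B. Lucier. Combinatorial auctions via posted prices. SODA 2015.
10. D. Fotakis, P. Krysta, C. Ventre. Combinatorial auctions without money. arXiv:1310.0177.
11. D. Fotakis, K. Lotidis, C. Podimata. A bridge between liquid and social welfare in combinatorial auctions with submodular bidders. arXiv:1809.01803.
12. J. Hartline, T. Roughgarden. Optimal mechanism design and money burning. STOC 2008.
13. N. Korula, M. Pál. Algorithms for secretary problems on graphs and hypergraphs. ICALP 2009.
14. T. Kroll, R. Reiffenhäuser. Generalized prophet inequalities for online auctions. arXiv:2609.39887.
15. X. Liu, W. Shen, Z. Wang. Mechanism design via market clearing-prices for value maximizers under budget and RoS constraints. arXiv:2602.19085.
16. P. Lu, C. Xu, R. Zhang. Auction design for value maximizers with budget and return-on-spend constraints. arXiv:2307.04302.
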